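\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\renewcommand{\P}{\mathbb P}
\newcommand{\cc}{\mathbf c}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Random Moment Problems under Arbitrarily Many Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We draw a point uniformly from a section of the $n$-th moment space of $[0,1]$, obtained by prescribing some of the moments. For a constraint that does not depend on $n$, Dette, Tomecki and Venker showed that the random moments converge to those of a Bernstein--Szeg\H o measure. We prove a law of large numbers, with exponential error bounds, that is uniform over all constraints: the number, the orders and the values of the fixed moments may depend on $n$ in any way. The Bernstein--Szeg\H o measure describes the barycenter of the section whenever the number of fixed moments and the Kullback--Leibler divergence of that measure are $o(n)$, and neither condition can be relaxed. As a consequence, the law of large numbers extends to all infinite constraints of finite divergence.
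\end{abstract}
\maketitle

\section{Introduction}

The Hausdorff moment problem asks which sequences are the moments $m_j(\mu)=\int x^j\,d\mu$ of a measure in the set $\PP$ of Borel probability measures on $[0,1]$. Its random counterpart asks what most of these sequences look like, that is, where the volume of the moment space
\[
\M_n:=\{(m_1(\mu),\dots,m_n(\mu)):\mu\in\PP\}
\]
is located for large $n$. \cite{CKS} found that the first coordinates of a uniform point of $\M_n$ concentrate at the moments of the arcsine law $\mu^0(dx)=dx/(\pi\sqrt{x(1-x)})$. \cite{GL} showed that the large deviations are governed by the reversed Kullback--Leibler divergence
\[
\K(\mu^0|\mu)=-\int\log f\,d\mu^0,
\]
where $f$ is the $\mu^0$-density of the absolutely continuous part of $\mu$. Unbounded supports and more general distributions were treated by \cite{DN} and \cite{DTV18}. The study of sections of $\M_n$, on which some moments are known in advance, was begun by \cite{DTV}.

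\begin{defn}[Admissible constraint]
A \emph{constraint of order $n$} is a system $\C=\{m_i=c_i,\ i\in I\}$ with $I=\{i_1<\dots<i_k\}\subset\{1,\dots,n\}$. We write $\PP^\C\subset\PP$ and $\M_n^\C\subset\M_n$ for the measures and the moment vectors that satisfy it. It is \emph{admissible} if $\M_n^\C$ meets the interior of $\M_n$.
\end{defn}

By \citet[Theorem 2.1]{DTV}, for admissible $\C$ the divergence $\K(\mu^0|\cdot)$ has a unique minimizer on $\PP^\C$, and this minimizer is a Bernstein--Szeg\H o measure:
\begin{equation}\label{BS}
\mu^\C=\mu^0/S,\qquad S\text{ a polynomial, }S>0\text{ on }[0,1].
\end{equation}
The same theorem states that, if $\C$ is held fixed and $n\to\infty$, each coordinate of a uniform point of $\M_n^\C$ converges almost surely to the corresponding moment of $\mu^\C$. We call $H(\C):=\K(\mu^0|\mu^\C)$ the divergence of $\C$.

That result covers only sections of bounded codimension in a fixed position. Its proof integrates out the moments of order greater than $i_k$ and applies Laplace's method to the remaining ones. This breaks down if $k$ grows or if the values $c_i$ approach the boundary, and there is nothing to integrate out if $m_n$ itself is fixed. Sections defined by many linear equations have been studied for the positive orthant, see \cite{BH} and \cite{GV}, but we know of no such results for moment spaces.

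In the present paper we remove all restrictions on the constraint. We show that \emph{every} admissible section has a probabilistic barycenter, and we determine the range of $k$ and $H(\C)$ in which this barycenter is given by $\mu^\C$. The main tool is a dichotomy. To the right of some point of $[0,1]$, the constraint asymptotically determines the measure. To the left of that point, the polynomials spanned by $1$ and $x^i$, $i\in I$, are equicontinuous after a natural normalization, however many exponents there are. There we can vary the weights of the principal representation of a moment vector and compare volumes. The separation of nodes and weights is familiar from \cite{KN}, \cite{GR} and \citet[Section 3.1]{DTV}.

Section \ref{results} states the results, and Section \ref{muntz} contains the inequalities for M\"untz polynomials. The law of large numbers is proved in Section \ref{lln}, the formula for the barycenter in Section \ref{bary}, and its sharpness in Section \ref{sharp}.

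\section{Uniformly distributed random moment sequences}\label{results}

Let $(m_1^{(n)},\dots,m_n^{(n)})$ be uniformly distributed on $\M_n^\C$, with respect to Lebesgue measure in the $n-k$ free coordinates. Its mean $(\bar m_1,\dots,\bar m_n)$ is the barycenter of the section. Our first result requires nothing beyond admissibility.

\begin{thm}[Uniform Law of Large Numbers]\label{T1}
For all $l\in\mathbb N$ and $\e>0$ there are $\gamma>0$ and $n_0$ such that, for all $n\ge n_0$ and all admissible constraints of order $n$,
\[
\P\big(|m_l^{(n)}-\bar m_l|>\e\big)\le e^{-\gamma n}.
\]
\end{thm}

Next we locate the barycenter. For a sequence $(\C_n)$ of admissible constraints of order $n$, let $k_n$ be the number of fixed moments and let $H_n:=H(\C_n)$.

\begin{thm}[Bernstein--Szeg\H o Barycenters]\label{T2}
Suppose that $k_n+H_n=o(n)$, or that the highest fixed moment has order $o(n)$. Then for all $l\in\mathbb N$ and $\e>0$,
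\[
\P\big(|m_l^{(n)}-m_l(\mu^{\C_n})|\ge\e\big)\le\exp\Big(-\frac{n\e^2}{16\,l}+o(n)\Big).
\]
In particular, $m_l^{(n)}-m_l(\mu^{\C_n})\to0$ almost surely.
\end{thm}

A constant sequence $\C_n=\C$ gives back the law of large numbers of \cite{DTV}. The first hypothesis allows the fixed moments to lie anywhere in $\{1,\dots,n\}$, and the second allows any admissible values. One might hope that the conclusion holds for all constraints, as Theorem \ref{T1} does. This is false, and both parts of the condition $k_n+H_n=o(n)$ are best possible.

\begin{thm}[Sharpness]\label{T3}
Let $0<\kappa\le1/3$. For each of the conditions
\[
\textup{(a)}\ \ k_n=1,\ H_n\le\kappa n,\qquad\qquad\textup{(b)}\ \ k_n\le\kappa n,\ H_n\le44\log n,
\]
there are admissible constraints $\C_n$ of order $n$, defined for large odd $n$, that satisfy it and for which $\limsup_n|\bar m_l-m_l(\mu^{\C_n})|>0$ for some $l$.
\end{thm}

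For the truncations of a single infinite constraint, no density condition on $I$ is needed.

\begin{cor}[Infinite Constraints]\label{Cinf}
Let $I\subset\mathbb N$ be arbitrary, and suppose that $\C=\{m_i=c_i,\ i\in I\}$ is satisfied by some $\mu\in\PP$ with $\K(\mu^0|\mu)<\infty$. Then $\K(\mu^0|\cdot)$ has a unique minimizer $\mu^\C$ on $\PP^\C$. The constraints $\C_n=\{m_i=c_i,\ i\in I,\ i\le n\}$ are admissible, and under them $m_l^{(n)}\to m_l(\mu^\C)$ almost surely for every $l$.
\end{cor}

\begin{rem}\strut
\begin{enumerate}
\item The speed $n$ in Theorem \ref{T1} is optimal, by the large deviations principle of \cite{GL}. The theorem fails for general affine sections: on the chord through the moment vectors of $\delta_0$ and $\mu^0$, the first moment is uniform on an interval of length at least $1/2$.
\item The limit in Corollary \ref{Cinf} need not be absolutely continuous. If $I$ is infinite and $c_i=m_i(\frac12\mu^0+\frac12\delta_1)$, it has an atom at $1$.
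\item For the single constraint $m_n=b^n$, the limit density on $[0,b)$ is proportional to that of the equilibrium measure in the external field $\log^+(x/b)$; see Section \ref{sharp}. Equilibrium measures with external field, which disappear under fixed constraints, thus return when a moment of order $n$ is fixed.
\item The constant $\gamma$ in Theorem \ref{T1} comes from a compactness argument and is not explicit. Outside the range of Theorem \ref{T2} we obtain the structure of the limit (Proposition \ref{state}) but no general formula. We do not treat Gaussian fluctuations.
\end{enumerate}
\end{rem}

\section{Inequalities for M\"untz polynomials}\label{muntz}

Put $i_0:=0$, $U_r:=\operatorname{span}\{x^{i_0},\dots,x^{i_r}\}$ and $U:=U_k$. No constant in this section depends on $k$ or on the exponents. By Descartes' rule, a nonzero element of $U_r$ has at most $r$ distinct zeros in $[0,\infty)$. Let
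\[
s(x_0,\dots,x_r):=\det\big(x_a^{i_b}\big)_{a,b=0}^r\Big/\prod_{a<b}(x_b-x_a)
\]
be the associated Schur polynomial, which is positive on the positive orthant. For $z\in(0,\infty)^r$ set
\[
P_z(x):=s(x,z_1,\dots,z_r)\prod_{j=1}^r(x-z_j)\in U_r .
\]
If the $z_j$ are distinct, $P_z$ spans the elements of $U_r$ that vanish at them. The first lemma says that moving a zero of $P_z$ has at most the effect that it has on an ordinary polynomial. Related monotonicity properties of Schur polynomials appear in \cite{KT}.

\begin{lemma}\label{schur}
For $x>0$ we have $\partial_x\partial_{z_j}\log s(x,z)\le0$. If $x\notin\{z_1,\dots,z_r\}$, then
\[
0\le\partial_x\partial_{z_j}\log|P_z(x)|\le(x-z_j)^{-2}.
\]
\end{lemma}

\begin{proof}
The polynomial $s(x_0,\dots,x_r)$ is the sum of $\prod_ax_a^{|\rho_a|-|\rho_{a-1}|}$ over Gelfand--Tsetlin patterns with rows $\rho_0,\dots,\rho_r$ and fixed top row $\rho_r$. Here $|\rho_a|$ is the row sum and $|\rho_{-1}|=0$. The patterns form a distributive lattice on which this weight is log-modular. The FKG inequality \citep{FKG} therefore gives
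\[
x_0x_r\,\partial_{x_0}\partial_{x_r}\log s=-\operatorname{Cov}(|\rho_0|,|\rho_{r-1}|)\le0 .
\]
By symmetry of $s$, this proves the first claim and the upper bound.

For the lower bound, let $w$ be the zeros other than $z_j$. By continuity we may assume that they are distinct. Let $W(x,y)$ be the determinant above at the points $(x,y,w)$. It is antisymmetric, and in each variable it lies in the two-dimensional subspace of $U_r$ vanishing at $w$. Hence $W=\phi(x)\psi(y)-\psi(x)\phi(y)$, and so
\[
WW_{xy}-W_xW_y=\omega(x)\omega(y),\qquad\omega:=\phi\psi'-\psi\phi'.
\]
The function $\omega(x)=W_y(x,x)$ is a constant multiple of $s(x,x,w)\prod_i(x-w_i)^2$ and does not change sign. Thus $\partial_x\partial_y\log|W|\ge0$, which is the claim.
\end{proof}

\begin{lemma}\label{flat}
Let $P=P_z\in U$ have $k$ distinct positive zeros. Let $J\subset[0,1]$ be a closed interval of length $\delta$ with midpoint $x_0$, on which $\max|P|\le K\min|P|$. Then $\|P\|_{C^1[0,x_0]}\le C(K,\delta)|P(x_0)|$.
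\end{lemma}

\begin{proof}
Let $z_1,\dots,z_r$ be the zeros to the left of $J$, and put $Q:=P_{z_1,\dots,z_r}\in U_r$ and $R:=P/Q$.

We first show that $\log|R|$ is concave and nonincreasing to the left of the remaining zeros. The function $R$ is the product of the quotients $P_{w,z_m}/P_w$ with $w=(z_1,\dots,z_{m-1})$ and $r<m\le k$. The elements of $U_m$ vanishing at $w$ form a two-dimensional space that contains $P_w$. Hence there are a function $h$ and constants $b(y)>0$ such that for all $x,y>0$,
\[
\frac{P_{w,y}(x)}{P_w(x)}=(x-y)\frac{s(x,w,y)}{s(x,w)}=b(y)\big(h(x)-h(y)\big).
\]
By Lemma \ref{schur}, $s(x,w,y)/s(x,w,y')$ is nondecreasing in $x$ for $y<y'$. Moreover $s(x,w,y')/y'^{\,i_m-m}\to s(x,w)$ as $y'\to\infty$. So the difference quotients of $h$ are positive and nondecreasing in $x$, that is, $h$ is increasing and convex. Each factor of $|R|$ is therefore decreasing and concave to the left of its zero $z_m$.

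Next consider $\psi:=xQ'/Q$ to the right of $z_1,\dots,z_r$. Since $Q$ is homogeneous in $(x,z)$, Lemma \ref{schur} gives $\psi'=-\sum_jz_j\partial_x\partial_{z_j}\log Q\le0$. Also $\psi(\infty)=i_r$. Thus $\psi\ge i_r$, so $Q$ is nondecreasing on $J$, and there
\[
(\log|P|)''\le(\log Q)''=\psi'/x-\psi/x^2\le-i_r .
\]
As $\log|P|$ oscillates by at most $\log K$ on $J$, we obtain $i_r\le8\delta^{-2}\log K$ and $|(\log|P|)'(x_0)|\le2\delta^{-1}\log K$.

Now $Q$ has bounded degree and $0<Q\le Q(x_0)$ on the left half of $J$, so $\|Q\|_{C^1[0,1]}\le CQ(x_0)$. It follows that $(\log|R|)'(x_0)\ge-C$, and by concavity $-C\le(\log|R|)'\le0$ on $(0,x_0]$. Hence $\|R\|_{C^1[0,x_0]}\le C|R(x_0)|$.
\end{proof}

Part (a) of the next proposition is a form of the Chebyshev--Markov--Stieltjes inequality, see \cite{KS}. Part (b) is the dichotomy mentioned in the introduction. It is related to the bounded Remez inequality of \cite{BE}, but it is uniform in the exponents.

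\begin{prop}\label{tame}
Let $\sigma$ be a finite signed measure on $[0,1]$ that annihilates $U$. Let $F(x):=\sigma([0,x])$ and $g\in U$.
\begin{enumerate}
\item[(a)] For all $x\in[0,1]$ we have $|F(x)g(x)|\le\frac12\int|g|\,d|\sigma|$.
\item[(b)] If $\|\sigma\|\le2$ and $\int_a^1|F|\,dx\ge\eta>0$, then $\|g\|_{C^1[0,a]}\le C(\eta)\int|g|\,d|\sigma|$.
\end{enumerate}
\end{prop}

\begin{proof}
Instead of (b) we prove, for all $\sigma$ annihilating $U$ and all $\eta>0$,
\begin{equation}\label{linear}
\Big(\int_a^1|F|\,dx-\eta\|\sigma\|\Big)\|g\|_{C^1[0,a]}\le C(\eta)\int|g|\,d|\sigma| .
\end{equation}
Applied with $\eta/4$, this gives (b).

By the theorem of \cite{Ri}, $\sigma^+$ and $\sigma^-$ can be replaced by finitely supported measures with the same integrals of finitely many given Borel functions. We preserve the integrals of $U$, of $|g|$, of $1_{[0,x]}$ and of $y\mapsto\int_{\max(a,y)}^1\operatorname{sgn}F$. So we may assume that $\sigma$ has finite support. The annihilating measures with given finite support and given signs form a polyhedral cone whose extreme rays have exactly $k+2$ atoms. Thus $\sigma=\sum\tau$ with $|\sigma|=\sum|\tau|$, where each $\tau$ annihilates $U$ and has $k+2$ atoms. Both (a) and \eqref{linear} pass to such sums. It remains to treat
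\[
\sigma=\sum_{l=0}^{k+1}\sigma_l\delta_{y_l},\qquad y_0<\dots<y_{k+1},\qquad\|\sigma\|=1,
\]
where by continuity we may assume $y_0>0$.

The map $g\mapsto t=(\sigma_lg(y_l))_l$ identifies $U$ with the vectors of sum zero. Let $G_{u,v}\in U$ correspond to the difference $e_u-e_v$ of two unit vectors. It is a multiple of $P_z$, where $z$ consists of the other $k$ nodes. Fix a gap $[y_j,y_{j+1}]$ and put $G:=G_{j,j+1}$, which has no zero in this gap. Then
\begin{equation}\label{expand}
g=\sum_{l\le j}t_l\,G_{l,j+1}+\sum_{l>j}t_l\,(G-G_{j,l}).
\end{equation}
For $l<j$, the polynomial $G_{l,j+1}$ arises from $G$ by moving the zero $y_l$ to $y_j$, and it agrees with $G$ at $y_{j+1}$. For $l>j+1$, the polynomial $G_{j,l}$ arises by moving $y_l$ to $y_{j+1}$, and it agrees with $G$ at $y_j$. Lemma \ref{schur} gives, inside the gap,
\begin{equation}\label{move}
0\le\Big(\log\frac{G_{l,j+1}}G\Big)'\le\frac1{x-y_j},\qquad-\frac1{y_{j+1}-x}\le\Big(\log\frac{G_{j,l}}G\Big)'\le0 .
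\end{equation}
In particular these ratios lie in $[0,1]$. Since $\sum t_l=0$, formula \eqref{expand} yields
\begin{equation}\label{gG}
|g|\le\tfrac12|G|\int|g|\,d|\sigma|\qquad\text{on }[y_j,y_{j+1}].
\end{equation}

Let $q_1,q_2\in U$ interpolate the values $1_{\{l\le j\}}$ at the nodes $y_l$, where $q_1$ omits $y_j$ and $q_2$ omits $y_{j+1}$. Each of them is either constant, or its derivative has $k-1$ zeros between consecutive nodes with equal values. The derivative has no further positive zeros, so in both cases $0\le q_1,q_2\le1$ on the gap. With $F_j:=F(y_j)$, the equation $\int q_1\,d\sigma=0$ reads $F_j=\sigma_j(1-q_1(y_j))$. Therefore $q_2-q_1=F_jG$, and
\begin{equation}\label{FG}
|F_jG|\le1\qquad\text{on }[y_j,y_{j+1}].
\end{equation}
Together with \eqref{gG} this proves (a).

For \eqref{linear} we may assume $\int_a^1|F|\ge\eta$. At $y_j$, inequality \eqref{FG} gives $|F_j|\le|\sigma_j|$, so $\sum_j|F_j|\le1$. Hence some gap has $|F_j|\ge\eta/2$ and contains an interval of length $\eta/2$ inside $[a,1]$. Let $J$ be the middle third of that interval. By \eqref{gG} with $g=1$ and by \eqref{FG}, we have $2\le|G|\le2/\eta$ on $J$. By \eqref{move}, each of $G$, $G_{l,j+1}$ and $G_{j,l}$ is bounded by $2/\eta$ on $J$ and varies there by a factor of at most $e/\eta$. Lemma \ref{flat} bounds them all in $C^1[0,a]$ by $C(\eta)$, and \eqref{expand} finishes the proof.
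\end{proof}

\section{Proof of the Law of Large Numbers}\label{lln}

Let $\Gamma_n\subset\mathbb R^{n+1}$ be the cone of moment vectors $m=(m_0,\dots,m_n)$ of finite measures on $[0,1]$. We regard $m$ as a linear functional on the polynomials of degree at most $n$, and write $\pi$ for the restriction of a functional or a measure to $U$. The cone $\pi\Gamma_n$ consists of the functionals on $U$ that are nonnegative on all $g\ge0$, where $g\ge0$ always refers to $[0,1]$.

The constraint, together with $m_0=1$, is a point $\cc\in\pi\Gamma_n$, and admissibility means that $\cc$ is an interior point. We identify $\M_n^\C$ with $\Sigma:=\{m\in\Gamma_n:\pi m=\cc\}$ and denote its barycenter by $\bar m$. Define
\[
\G:=\{g\in U:g\ge0,\ \cc(g)\le1\},\qquad\|y\|:=\sup_{g\in\G}|y(g)| .
\]
The unit ball $B$ of this norm consists of the $y$ with $\cc\pm y\in\pi\Gamma_n$. Let $\Omega_t:=\{m\in\Gamma_n:\|\pi m-\cc\|\le t\}$.

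By Minkowski's inequality for centroids, $(n+1)\bar m-m\in\Gamma_n$ for all $m\in\Sigma$. Every $m\in\Omega_1$ can be completed to a point of $2\Sigma$ by adding an element of $\Gamma_n$. Hence
\begin{equation}\label{mink}
2(n+1)\bar m-m\in\Gamma_n\qquad(m\in\Omega_1).
\end{equation}
If $\Lambda(x):=\sup_{g\in\G}g(x)$, then $\cc-\pi\delta_x/\Lambda(x)\in\pi\Gamma_n$. So some measure in $\PP^\C$ has mass at least $1/\Lambda(x)$ at $x$, and
\begin{equation}\label{atom}
\bar m(f)\ge\frac{f(x)}{(n+1)\Lambda(x)}\qquad(f\ge0,\ \deg f\le n,\ x\in[0,1]).
\end{equation}
Let $v(y)$ be the $(n-k)$-dimensional volume of $\{m\in\Gamma_n:\pi m=y\}$.

\begin{lemma}\label{volumes}
There is $p\in\G$ with $\cc(p)=1-k/n$ such that
\begin{equation}\label{mult}
v(y)\le v(\cc)\exp\big(n\,(y-\cc)(p)\big)\qquad\text{for all }y.
\end{equation}
For compact $A\subset\Sigma$ and $0<t<1$, the set $A^t:=(1-t)A+t\Omega_1\subset\Omega_t$ satisfies
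\begin{equation}\label{thick}
\vol A^t\ge(1-t)^n\,t^{k+1}\vol(B)\,v(\cc)\,\P(A).
\end{equation}
\end{lemma}

\begin{proof}
By the Brunn--Minkowski inequality, $\log v$ is concave. Let $np\in U$ be a supergradient at $\cc$. Since $v$ is homogeneous of degree $n-k$, we have $\cc(p)=1-k/n$. Since $v(\cc+\pi\delta_x)\ge v(\cc)$, we have $p(x)\ge0$. Finally, the fiber of $A^t$ over each point of $\cc+tB$ contains a translate of $(1-t)A$.
\end{proof}

Write $n=2N-1+\chi$ with $\chi\in\{0,1\}$. Every interior point $m$ of $\Gamma_n$ has a unique lower principal representation
\[
\mu_m=\chi w_0\delta_0+\sum_{j=1}^Nw_j\delta_{x_j},\qquad0<x_1<\dots<x_N<1,\quad w_j>0,
\]
and every such measure represents an interior point \citep[Chapter II]{KS}. The Jacobian of $(w,x)\mapsto m$ is $\prod_{j\ge1}w_j$ times a function of $x$. Let $\lambda_m:=\frac1N\sum_j\delta_{x_j}$ be the distribution of the nodes. We control it through the functions
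\[
\phi_z(m):=\inf\{m(x^\chi P^2):\deg P<N,\ P(z)=1\},\qquad z=2,3,\dots,
\]
which are nonnegative, concave and homogeneous on $\Gamma_n$. Lagrange interpolation at the nodes gives $1/\phi_z=\prod_j(z-x_j)^2\sum_jb_j(z-x_j)^{-2}$, with $b_j>0$ independent of $z$. Hence
\begin{equation}\label{nodes}
\int\log\frac{z-x}{2-x}\,d\lambda_m(x)=\frac1{2N}\log\frac{\phi_2(m)}{\phi_z(m)}+O\Big(\frac{\log z}N\Big).
\end{equation}
These integrals determine a probability measure on $[0,1]$, as one sees by expanding in $1/z$.

Now let $\C_n$ be admissible constraints of order $n$, where $n$ runs through an infinite set. We write $\G_n$ and $p_n$ for the corresponding objects. Call $\mu\in\PP$ \emph{typical} if for all $\e>0$,
\[
\limsup_n\frac1n\log\P\big(|m_j^{(n)}-m_j(\mu)|\le\e\text{ for all }j\le1/\e\big)=0 .
\]

\begin{prop}\label{state}
Let $0<a\le1$. Assume that the sets $\G_n$ are uniformly bounded in $C^1[0,a]$, that $p_n\to p$ uniformly on $[0,a]$, and that $\lambda_{\bar m}\to\lambda$ weakly. If $\mu$ is typical, then $p>0$ and $\mu=\lambda/p$ on $[0,a)$.
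\end{prop}

\begin{proof}
\emph{Step 1: a large set with controlled nodes.} Choose a subsequence and $\e=\e_n\to0$ with $\e\ge n^{-1/8}$, such that the event in the definition of typicality has probability at least $e^{-\e^2n}$. Let $A\subset\Sigma$ be the part of this event on which $\phi_z(m)\ge e^{-\e n}\phi_z(\bar m)$ for all $2\le z\le1/\e$.

On $t\bar m+(1-t)\Sigma$ we have $\phi_z\ge t\phi_z(\bar m)$, so $\P(\phi_z<t\phi_z(\bar m))\le nt$. Therefore $\P(A)\ge e^{-o(n)}$, and \eqref{thick} gives
\begin{equation}\label{lower}
\vol A^\e\ge e^{-o(n)}\e^{k+1}\vol(B)\,v(\cc).
\end{equation}
We discard the null set of points of $A^\e$ on the boundary of $\Gamma_n$. For $m\in A^\e$ and $z\le1/\e$, concavity and \eqref{mink} show that
\[
(1-\e)e^{-\e n}\le\phi_z(m)/\phi_z(\bar m)\le2(n+1).
\]
By \eqref{nodes}, $\lambda_m\to\lambda$ weakly, uniformly in $m\in A^\e$. Also $\mu_m\to\mu$ weakly and uniformly, since its moments converge.

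\emph{Step 2: changing the weights.} Let $\psi\in C[0,1]$ vanish on $[a,1]$, and let $Tm$ be the moment vector of $e^\psi\mu_m$. The map $T$ keeps the nodes and rescales the weights. It is injective and multiplies volume by $\exp(2\sum_j\psi(x_j)+\chi\psi(0))$. Thus
\begin{equation}\label{push}
\vol T(A^\e)=\exp\Big(n\int\psi\,d\lambda+o(n)\Big)\vol A^\e .
\end{equation}
We have $\pi Tm=\pi m+y_m$ with $y_m:=\pi((e^\psi-1)\mu_m)$. Cut $[0,a]$ into $\lceil\e^{-3}\rceil$ equal intervals. Move the mass of $(e^\psi-1)\mu_m$ in each interval to its left endpoint, and round it to a multiple of $\e^6$. Because $\G_n$ is bounded in $C^1[0,a]$, this changes $y_m$ by $O(\e^3)$ in norm. There are at most $(C\e^{-6})^{\lceil\e^{-3}\rceil}=e^{o(n)}$ outcomes. Hence $\pi T(A^\e)$ is covered by $e^{o(n)}$ translates of $(\e+\e^2)B$.

Moreover, $(\pi Tm-\cc)(p_n)\to\int p\,(e^\psi-1)\,d\mu$ uniformly on $A^\e$. By \eqref{mult}, Fubini's theorem and $(1+\e)^{k+1}=e^{o(n)}$,
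\[
\vol T(A^\e)\le\e^{k+1}\vol(B)\,v(\cc)\exp\Big(n\int p\,(e^\psi-1)\,d\mu+o(n)\Big).
\]
Comparison with \eqref{lower} and \eqref{push} yields $\int\psi\,d\lambda\le\int p\,(e^\psi-1)\,d\mu$. Replacing $\psi$ by $t\psi$ and letting $t\to0$ from both sides, we obtain $\lambda=p\mu$ on $[0,a)$.

\emph{Step 3: positivity.} Let $x_0\in[0,a)$, $0<h<a-x_0$ and $J:=[x_0-h,x_0+h]$. We claim that $\lambda(J)\ge h/260$. Choose an odd $L$ with $128\le Lh\le130$. With the Chebyshev polynomial $T_L$, put $q(x):=T_L(x-x_0)/(L(x-x_0))$. Then $|q(x)|\le1/(L|x-x_0|)$ on $[0,1]$, and $|q|\ge1/2$ on $J':=[x_0+\frac1{2L},x_0+\frac1L]$.

Let $R:=\lfloor(N-1)/(2L)\rfloor$, and suppose that $\bar m$ has $r\le R$ nodes $x_j$ in $J$. The polynomial $P:=q^{2R}\prod_{x_j\in J}(x-x_j)$ has degree less than $N$. On $[0,1]\setminus J$ we have $|P|\le(2/L)^r128^{-R}$. By Chebyshev's bound for monic polynomials, $|P(\xi)|\ge4^{-R}(8L)^{-r}$ at some $\xi\in J'$. Evaluating $\bar m$ with its principal representation and using \eqref{atom}, we get
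\[
\frac{P(\xi)^2}{2L(n+1)\Lambda(\xi)}\le\bar m(x^\chi P^2)\le4^{-R}P(\xi)^2 .
\]
Since $\Lambda$ is bounded on $[0,a]$, this is impossible for large $n$. So $\lambda(J)\ge\lim R/N=1/(2L)$, which proves the claim.

The function $p$ is Lipschitz. If $p(x_0)=0$, Step 2 would give $\lambda(J)\le Ch\,\mu(J\setminus\{x_0\})=o(h)$ as $h\to0$, contradicting the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If the theorem fails, there are $l$, $\e$ and constraints $\C_n$, along a sequence of $n$, with
\begin{equation}\label{contra}
\tfrac1n\log\P\big(|m_l^{(n)}-\bar m_l|>\e\big)\to0 .
\end{equation}
The space $\PP$ is compact and metrizable. Passing to a subsequence, we may assume that $\lambda_{\bar m}\to\lambda$ and that the sets $\PP^{\C_n}$ converge in the Hausdorff metric to a compact set $\mathcal F$. Let $x_*$ be the supremum of the points at which two distribution functions of measures in $\mathcal F$ differ, with $x_*=0$ if there is no such point. All measures in $\mathcal F$ agree on $(x_*,1]$.

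Let $a<x_*$. By right continuity, two measures in $\mathcal F$ have distribution functions at positive distance in $L^1[a,1]$. Approximate them by $\nu_n,\nu_n'\in\PP^{\C_n}$ and apply Proposition \ref{tame}(b) to $\sigma=\nu_n-\nu_n'$. As $\int g\,d|\sigma|\le2$ for $g\in\G_n$, the sets $\G_n$ are uniformly bounded in $C^1[0,a]$ for large $n$. After passing to a further subsequence, $p_n\to p$ locally uniformly on $[0,x_*)$.

A typical measure lies in $\mathcal F$, so it is determined on $(x_*,1]$. By Proposition \ref{state} it equals $\lambda/p$ on $[0,x_*)$. Its total mass then determines the atom at $x_*$. Hence there is at most one typical measure.

Every measure that is not typical has a neighborhood, defined by finitely many moments, whose probability is exponentially small. By compactness of $\PP$ there is a typical measure $\mu$. Again by compactness, $\P(|m_l^{(n)}-m_l(\mu)|\ge\e')$ is exponentially small for every $\e'>0$. Thus $\bar m_l\to m_l(\mu)$, and \eqref{contra} is contradicted.
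\end{proof}

\section{Proofs of the results on the barycenter}\label{bary}

The polynomial $S$ in \eqref{BS} belongs to $U$. Indeed, let $\varphi$ be $S$ minus its orthogonal projection onto $U$ in $L^2(\mu^\C)$. Then $(1+t\varphi)\mu^\C\in\PP^\C$ for small $|t|$, and minimality gives $0=\int\varphi\,d\mu^0=\int\varphi^2\,d\mu^\C$. Consequently,
\[
S\in\G,\qquad\cc(S)=1,\qquad H:=H(\C)=\int\log S\,d\mu^0 .
\]
The minimization problem is stable, with a constant that does not depend on the constraint.

\begin{lemma}\label{stable}
For all $\mu\in\PP^\C$ and $l\in\mathbb N$,
\[
\big(m_l(\mu)-m_l(\mu^\C)\big)^2\le2l\,\big(\K(\mu^0|\mu)-H\big).
\]
\end{lemma}

\begin{proof}
The measure $S\mu$ is a probability measure with $\K(\mu^0|S\mu)=\K(\mu^0|\mu)-H$. Apply Proposition \ref{tame}(a) to $\sigma=\mu-\mu^\C$ and $g=S$, and integrate against $\mu^\C=\mu^0/S$. With Pinsker's inequality we get
\[
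\int|F|\,d\mu^0\le\tfrac12\|S\mu-\mu^0\|\le\sqrt{(\K(\mu^0|\mu)-H)/2}.
\]
It remains to note that $\int x^l\,d\sigma=-\int lx^{l-1}F\,dx$ and $lx^{l-1}\pi\sqrt{x(1-x)}\le\frac\pi2\sqrt l$.
\end{proof}

\begin{prop}\label{lowdeg}
Let $l\le D\le n/2$. Suppose that each $g\in\G$ is within $1/(4n^2)$, uniformly on $[0,1]$, of a polynomial of degree at most $D$. Then, with an absolute constant $C$,
\[
\P\big(|m_l^{(n)}-m_l(\mu^\C)|\ge\e\big)\le C(en/D)^{D+1}e^{-n\e^2/(16l)}.
\]
\end{prop}

\begin{proof}
For $u$ in the interior of $\Gamma_D$, let $\zeta_1,\dots,\zeta_D$ be the canonical moments of $u/u_0$, and put $R(u):=u_0\prod_{j\le D}4\zeta_j(1-\zeta_j)$. We use two known facts, both also used in \citet[Section 7]{DTV}.
\begin{itemize}
\item By the formula of \cite{Sk} for the range of the next moment, the fiber of $\Gamma_n$ over $u$ has volume $\beta R(u)^{n-D}$, where $\beta$ depends only on $n$ and $D$.
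\item By the sum rule $\K(\mu^0|\mu)=-\sum_{j\ge1}\log(4\zeta_j(1-\zeta_j))$, see \cite{GNR}, $R(u)$ is the maximum of $e^{-\K(\mu^0|\mu)}$ over finite measures $\mu$ with moments $u$.
\end{itemize}
The second fact shows that $R(tu+u')\ge tR(u)$ for $t>0$ and $u'\in\Gamma_D$.

We may assume $\e\ge12/n$. Let $A\subset\Sigma$ be the event in question, let $Y\subset\Gamma_D$ be the projection of $\Omega_{1/n}$, and put $t:=1/n+1/n^2$. By hypothesis, every measure $\mu$ whose moments up to order $D$ lie in $Y$ satisfies $\|\pi\mu-\cc\|\le t$.

The set $Y$ is convex and contains the moment vector $u^*$ of $\mu^\C$, for which $R(u^*)\ge e^{-H}$. Integrating over $(1-D/n)u^*+(D/n)Y$, we find
\begin{equation}\label{big}
\vol\Omega_t\ge\beta\int_YR^{n-D}\ge\beta\vol(Y)\,(D/n)^{D+1}e^{-D}e^{-(n-D)H}.
\end{equation}

Now let $u$ be the projection of a point of $A^{1/n}$, and let $\mu$ attain $R(u)$. There is a measure $\nu$ with $\pi(\mu+\nu)=(1+t)\cc$, and its mass is at most $2t$. Then $\mu':=(\mu+\nu)/(1+t)$ lies in $\PP^\C$, and
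\[
|m_l(\mu')-m_l(\mu^\C)|\ge\e-2/n-2t\ge\e/2 .
\]
Lemma \ref{stable} gives $R(u)\le(1+t)e^{-H-\e^2/(8l)}$. Hence
\begin{equation}\label{small}
\vol A^{1/n}\le C\beta\vol(Y)\,e^{-(n-D)H}e^{-n\e^2/(16l)}.
\end{equation}
Finally, \eqref{mult} gives $\vol\Omega_t\le e^{nt}t^{k+1}\vol(B)v(\cc)$. With \eqref{thick} this shows $\P(A)\le C\vol A^{1/n}/\vol\Omega_t$. Inserting \eqref{big} and \eqref{small} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
It suffices to verify the hypothesis of Proposition \ref{lowdeg} with $D=o(n)$. If $i_k=o(n)$, take $D=\max(i_k,l)$. Otherwise we may assume $k\ge1$, and we put $\delta:=\sqrt{(k+H+2)/n}\to0$.

Let $g=\sum_ja_jx^{i_j}\in\G$. Since $\log^+g\le\log S+1/S+g/S$, we have $\int\log^+g\,d\mu^0\le H+2$. For $f(t):=g(e^{-t})$ this gives $\int_0^\delta\log^+f\,dt\le5(H+2)$. So $f\le e^{10\delta n}$ on a set $E\subset[0,\delta]$ of measure at least $\delta/2$.

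The inequality of \cite{Na} states that an exponential sum $f$ with $k+1$ terms and exponents of modulus at most $n$ satisfies
\[
\sup_J|f|\le e^{n|J|}\,(C|J|/|E|)^k\sup_E|f|
\]
for every interval $J$ and every $E\subset J$ of positive measure. Thus $\sup_{[0,\delta]}|f|\le e^{C\delta n}$.

Put $q:=e^{-\delta/k}$ and $\Phi_j(X):=\prod_{j'\ne j}(X-q^{i_{j'}})=\sum_{s=0}^kb_sX^s$. Then
\[
a_j\Phi_j(q^{i_j})=\sum_sb_sf(s\delta/k),\qquad\sum_s|b_s|\le2^k .
\]
From $|q^i-q^{i'}|\ge q^n|i-i'|\delta/k$ we get
\[
|\Phi_j(q^{i_j})|\ge e^{-\delta n}(\delta/k)^kj!\,(k-j)!\ge e^{-\delta n}(\delta/2e)^k .
\]
As $k\le\delta^2n$, it follows that $\sum_j|a_j|\le e^{C\delta n}$.

We now truncate the Chebyshev expansion of each monomial, following \cite{NR}. With $x=\cos^2(\theta/2)$ we have $x^i=4^{-i}\sum_{|s|\le i}\binom{2i}{i+s}\cos s\theta$. By Hoeffding's inequality, the terms with $|s|>D$ contribute at most $2e^{-D^2/n}$ when $i\le n$. Since $\delta n\ge\sqrt n$, the choice $D=\lceil C'\sqrt\delta\,n\rceil$ with a large constant $C'$ has the required property. Almost sure convergence follows from the Borel--Cantelli lemma.
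\end{proof}

\begin{proof}[Proof of Corollary \ref{Cinf}]
A measure of finite divergence has infinite support, so the $\C_n$ are admissible. The numbers $H_n$ increase and are bounded by $H:=\inf_{\PP^\C}\K(\mu^0|\cdot)$. Every weak limit point of $(\mu^{\C_n})$ lies in $\PP^\C$ and, by lower semicontinuity, has divergence at most $\lim H_n$. So a minimizer exists and $H_n\to H$. By Lemma \ref{stable}, the moments of $\mu^{\C_n}$ converge to those of any minimizer, which is therefore unique.

If $\sum_{i\in I}1/i<\infty$, then $k_n=o(n)$ and Theorem \ref{T2} applies. Otherwise, by M\"untz's theorem, $x^l$ is a uniform limit of linear combinations of $1$ and $x^i$, $i\in I$. Then the range of $m_l$ on $\PP^{\C_n}$ shrinks to the point $m_l(\mu^\C)$.
\end{proof}

\section{Proof of sharpness}\label{sharp}

In this section $n$ is odd and large. For each example we pass to a subsequence along which $\lambda_{\bar m}\to\lambda$, $\mu^{\C_n}\to\mu^*$, the numbers $p_n(0)$ converge, and the coordinates of $\bar m$ converge to the moments of a measure $\mu$. By Theorem \ref{T1}, $\mu$ is typical. We have to show that $\mu\ne\mu^*$.

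We identify $\lambda$ by weighted potential theory, see \citet[Chapters I, III and Appendix B]{ST}. For $Q\in C[0,1]$, let $V_Q$ be the largest subharmonic function on $\mathbb C$ with $V_Q\le\log^+|z|+O(1)$ and $V_Q\le Q$ on $[0,1]$. It is continuous, and it equals $\int\log|z-x|\,d\lambda_Q(x)$ up to a constant, where $\lambda_Q$ is the equilibrium measure in the field $Q$. Moreover,
\[
V_Q(z)=\lim_N\tfrac1N\log\sup\{|P(z)|:\deg P\le N,\ |P|\le e^{NQ}\text{ on }[0,1]\}.
\]
In view of \eqref{nodes}, we conclude that $\lambda=\lambda_Q$ whenever
\begin{equation}\label{field}
\bar m(f)=e^{o(n)}\sup_{[0,1]}fe^{-nQ}\qquad\text{uniformly in }f\ge0,\ \deg f\le n.
\end{equation}
For $Q=0$ we have $\lambda_Q=\mu^0$.

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Let $b:=e^{-\kappa/2}$, $\C_n:=\{m_n=b^n\}$ and $Q(x):=\log^+(x/b)$. An element $\alpha+\beta(x/b)^n$ of $\G_n$ satisfies $\alpha\ge0$, $\beta\ge-\alpha b^n$ and $\alpha+\beta\le1$. Hence $\alpha\le2$, $|\beta|\le1$ and $\Lambda\le2e^{nQ}$. This gives $H_n\le\kappa n/2+\log2\le\kappa n$. It also gives the lower bound in \eqref{field}, by \eqref{atom}. The upper bound follows from $\bar m(1+(x/b)^n)=2$.

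On $[0,a]$ with $a<b$, the elements of $\G_n$ are bounded and their derivatives tend to zero uniformly. So on $[0,b)$, the measure $\mu^*$ is a multiple of $\mu^0$, while $\mu$ is a positive multiple of $\lambda_Q$ by Proposition \ref{state}.

We have $V_Q\ge\log^+|z/b|$, so $V_Q=Q$ on $[0,1]$. In the upper half-plane, $V_Q$ is nonnegative and harmonic with logarithmic growth, hence it is the Poisson integral of its boundary values. The density of $\lambda_Q$ at $x\in(0,b)$ is therefore
\[
\frac1\pi\,\partial_yV_Q(x+i0)=\frac1{\pi^2}\int_{\mathbb R}\frac{V_Q(t)}{(t-x)^2}\,dt\ge\frac1{\pi^2}\int_b^1\frac{\log(t/b)}{(t-x)^2}\,dt .
\]
This tends to infinity as $x\uparrow b$. Thus $\mu\ne\mu^*$.
\end{proof}

In the second example, we place the constraint so close to the boundary that $S(0)$ is nearly maximal among the values $g(0)$, $g\in\G$. The factor $1-k/n$ in Lemma \ref{volumes} then forces $p(0)$ to be smaller than $S(0)$.

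\begin{proof}[Proof of Theorem \ref{T3}(b)]
Let $r:=\lfloor\kappa n/2\rfloor-1$, $d:=n-2r-1$ and $I:=\{d,\dots,n\}$. Then $d$ is even, $d\ge n/2$, $k=2r+2\le\kappa n$ and $k/n\to\kappa$. Put $a:=1/200$. The coefficients of a polynomial $f$ of degree at most $n$ are bounded by $6^n\|f\|_\infty$, where $\|\cdot\|_\infty$ is the supremum over $[0,1]$. Hence
\begin{equation}\label{tiny}
\|f\|_{C^1[0,a]}\le2^{-n}\|f\|_\infty\qquad\text{if $x^d$ divides $f$}.
\end{equation}
Fix a small $\tau>0$ with $2\tau<\kappa\mu^0([0,a])$. The constants below may depend on $\tau$.

\emph{Step 1: the constraint.} Let $P=x^{d/2}T$, $\deg T=r$, be the Chebyshev polynomial of the system $x^{d/2},\dots,x^{d/2+r}$, an incomplete polynomial in the sense of \cite{Lo}. It has $\|P\|_\infty=1$ and takes alternately the values $\pm1$ at points $0<t_0<\dots<t_r=1$. Let $x_j\in(t_{j-1},t_j)$ be its positive zeros.

The zeros of $P'$ are $0,t_0,\dots,t_{r-1}$, all real. So $|P'|/2$ is a log-concave probability density on $(t_{j-1},t_j)$ with median $x_j$. Such a density is at least half its maximum at the median, which gives $|P'(x_j)|\ge1$. By Markov's inequality, $\|P'\|_\infty\le n^2$ and $\|P''\|_\infty\le n^4$. In particular, $x_j$ has distance at least $n^{-2}$ from $t_{j-1}$ and $t_j$.

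Put $\Pi:=P^2$. On $(0,t_0]$, the function $\log\Pi$ is concave and increases to $0$, with slope at most $n/x$. Let $\tau':=\tau(1+\tau)$, and consider the points of $(0,t_0)$ at which $\Pi=n^{-40}e^{-j\tau'}$, $j=0,1,\dots$. The slopes there are at least $40\log n$. As long as $j\tau'\le3\log n$, the points exceed $a$ by \eqref{tiny}, so the slopes are at most $200n$. Hence for some $j$ with $j\tau'\le2\log n$, the slope grows by a factor of at most $1+\tau$ from the $j$-th point to the next. Call the $j$-th point $y$, its slope $\beta$, and put $A:=1/\Pi(y)$. Then
\begin{equation}\label{choice}
n^{40}\le A\le n^{42},\qquad40\log n\le\beta\le200n,\qquad A\,\Pi(y-\tau/\beta)\ge e^{-\tau'} .
\end{equation}
With $\eta:=\tau/2$, let $\C_n$ fix the moments with index in $I$ at those of
\[
\eta\,\delta_0+n^{-2}\sum_{j=1}^r\delta_{x_j}+(1-\eta-rn^{-2})\,\delta_y .
\]

\emph{Step 2: the set $\G_n$.} Let $g\in\G_n$. Then $g(x_j)\le n^2$ and $g(0)+g(y)/\tau\le1/\eta$. Write $s:=\beta(x-y)$. By partial fractions,
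\[
g=g(0)+\Pi\cdot\Big(A(\xi+\zeta s)+\sum_{j=1}^r\Big[\frac{u_j}{(x-x_j)^2}+\frac{v_j}{x-x_j}\Big]\Big),
\]
where $\xi,\zeta\in\mathbb R$ and
\[
u_j=\frac{g(x_j)-g(0)}{P'(x_j)^2},\qquad v_j=\frac{g'(x_j)}{P'(x_j)^2}-u_j\frac{P''(x_j)}{P'(x_j)} .
\]
Since $g(x_j\pm A^{-1/2})\ge0$, Taylor's formula and Markov's inequality give $|g'(x_j)|\le n^2A^{1/2}+2n^4A^{-1/2}\|g\|_\infty$. Therefore
\[
|u_j|+|v_j|\le C\big(n^2A^{1/2}+n^4A^{-1/2}\|g\|_\infty\big).
\]
Put $M:=1+|\xi|+|\zeta|$. Using $|P/(x-x_j)|\le n^2$, we obtain first $\|g\|_\infty\le CnAM$ and then $|u_j|+|v_j|\le Cn^5A^{1/2}M$. Consequently, uniformly in $g$ and in all $x$ at distance at least $n^{-2}$ from the $x_j$,
\begin{equation}\label{shape}
g=g(0)+A\Pi\cdot\big(\xi+\zeta s+o(M)\big).
\end{equation}
The points with $s=0,-\tau,1$ lie in $(0,t_0]$, because $\beta(t_0-y)\ge\log A$. Evaluating \eqref{shape} there, and using $g\ge0$ and \eqref{choice}, we find up to errors $o(M)$ that
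\[
\xi=g(y)-g(0),\qquad-g(y)\le\zeta\le\frac{e^{\tau'}-1}\tau\,g(0)+\frac{g(y)}\tau .
\]
For small $\tau$ we have $(e^{\tau'}-1)/\tau\le1+2\tau$. Hence $M=O(1)$, and
\begin{equation}\label{bounds}
\|g\|_\infty\le n^{44},\qquad\max(g(0),\zeta)\le(1+2\tau)/\eta+o(1).
\end{equation}

As $\G_n$ is bounded, $\cc(g)>0$ for all nonzero $g\ge0$ in $U$, so $\C_n$ is admissible. Also $H_n\le44\log n$. By \eqref{atom}, condition \eqref{field} holds with $Q=0$, so $\lambda=\mu^0$. By \eqref{tiny}, the elements of $\G_n$ are asymptotically constant in $C^1[0,a]$. Proposition \ref{state} and $\eta\,p_n(0)\le\cc(p_n)=1-k/n$ now yield
\begin{equation}\label{unif}
\mu([0,a))\ge\frac{\eta}{1-\kappa}\,\mu^0([0,a]).
\end{equation}

\emph{Step 3: the Bernstein--Szeg\H o measure.} Let $E:=1+A\Pi\cdot(s-1)\in U$. For $s\le1$, concavity gives $A\Pi\le e^s$. Hence $E\ge0$ on $[0,1]$. Moreover $E(y)=0$ and $E(0)=E(x_j)=1$, so
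\[
\int\frac E{\eta S}\,d\mu^0=\frac{\cc(E)}\eta=1+o(1).
\]
Apply \eqref{shape} and \eqref{bounds} to $g=S$, at points where $|s|\ge\sqrt\beta$ and the distance to the $x_j$ is at least $n^{-2}$. These points form a set of $\mu^0$-measure $1-o(1)$. For $s<0$ we get $S=S(0)+o(1)$ and $E=1+o(1)$. For $s>0$ we get $S=S(0)+(E-1)(\zeta+o(1))$ with $E\ge1$. In both cases $E/(\eta S)\ge1-2\tau-o(1)$. Therefore
\[
\int_{[0,a]}\frac E{\eta S}\,d\mu^0\le\mu^0([0,a])+2\tau+o(1).
\]
Since $E\to1$ uniformly on $[0,a]$ by \eqref{tiny}, it follows that $\mu^*([0,a))\le\eta\,(\mu^0([0,a])+2\tau)$. By the choice of $\tau$, this is smaller than the right-hand side of \eqref{unif}. Thus $\mu\ne\mu^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Barvinok and Hartigan(2010)]{BH}
Barvinok, A. and Hartigan, J.~A. (2010). Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes. \emph{Adv. in Appl. Math.}, 45:252--289.

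\bibitem[Borwein and Erd\'elyi(1997)]{BE}
Borwein, P. and Erd\'elyi, T. (1997). Generalizations of M\"untz's theorem via a Remez-type inequality for M\"untz spaces. \emph{J. Amer. Math. Soc.}, 10:327--349.

\bibitem[Chang et~al.(1993)]{CKS}
Chang, F.~C., Kemperman, J.~H.~B., and Studden, W.~J. (1993). A normal limit theorem for moment sequences. \emph{Ann. Probab.}, 21:1295--1309.

\bibitem[Dette and Nagel(2012)]{DN}
Dette, H. and Nagel, J. (2012). Distributions on unbounded moment spaces and random moment sequences. \emph{Ann. Probab.}, 40:2690--2704.

\bibitem[Dette et~al.(2018)]{DTV18}
Dette, H., Tomecki, D., and Venker, M. (2018). Universality in random moment problems. \emph{Electron. J. Probab.}, 23.

\bibitem[Dette et~al.(2020)]{DTV}
Dette, H., Tomecki, D., and Venker, M. (2020). Random moment problems under constraints. \emph{Ann. Probab.}, 48:672--713. Numbering as in arXiv:1806.04652.

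\bibitem[Fortuin et~al.(1971)]{FKG}
Fortuin, C.~M., Kasteleyn, P.~W., and Ginibre, J. (1971). Correlation inequalities on some partially ordered sets. \emph{Comm. Math. Phys.}, 22:89--103.

\bibitem[Gamboa and Lozada-Chang(2004)]{GL}
Gamboa, F. and Lozada-Chang, L.-V. (2004). Large deviations for random power moment problem. \emph{Ann. Probab.}, 32:2819--2837.

\bibitem[Gamboa et~al.(2016)]{GNR}
Gamboa, F., Nagel, J., and Rouault, A. (2016). Sum rules via large deviations. \emph{J. Funct. Anal.}, 270:509--559.

\bibitem[Gamboa and Rouault(2010)]{GR}
Gamboa, F. and Rouault, A. (2010). Canonical moments and random spectral measures. \emph{J. Theoret. Probab.}, 23:1015--1038.

\bibitem[Gamboa and Venker(2025)]{GV}
Gamboa, F. and Venker, M. (2025). Limit theorems under several linear constraints. arXiv:2503.13361.

\bibitem[Karlin and Studden(1966)]{KS}
Karlin, S. and Studden, W.~J. (1966). \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience, New York.

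\bibitem[Khare and Tao(2021)]{KT}
Khare, A. and Tao, T. (2021). On the sign patterns of entrywise positivity preservers in fixed dimension. \emph{Amer. J. Math.}, 143:1863--1929.

\bibitem[Killip and Nenciu(2004)]{KN}
Killip, R. and Nenciu, I. (2004). Matrix models for circular ensembles. \emph{Int. Math. Res. Not.}, (50):2665--2701.

\bibitem[Lorentz(1977)]{Lo}
Lorentz, G.~G. (1977). Approximation by incomplete polynomials (problems and results). In \emph{Pad\'e and Rational Approximation}, pages 289--302. Academic Press, New York.

\bibitem[Nazarov(1993)]{Na}
Nazarov, F.~L. (1993). Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. \emph{Algebra i Analiz}, 5(4):3--66.

\bibitem[Newman and Rivlin(1976)]{NR}
Newman, D.~J. and Rivlin, T.~J. (1976). Approximation of monomials by lower degree polynomials. \emph{Aequationes Math.}, 14:451--455.

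\bibitem[Richter(1957)]{Ri}
Richter, H. (1957). Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten. \emph{Bl. Deutsch. Ges. Versicherungsmath.}, 3:147--162.

\bibitem[Saff and Totik(1997)]{ST}
Saff, E.~B. and Totik, V. (1997). \emph{Logarithmic Potentials with External Fields}. Springer, Berlin.

\bibitem[Skibinsky(1967)]{Sk}
Skibinsky, M. (1967). The range of the $(n+1)$th moment for distributions on $[0,1]$. \emph{J. Appl. Probability}, 4:543--552.

\end{thebibliography}
\end{document}
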